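\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\B}{\mathrm{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\TV}{\mathbf{2Vect}}
\newcommand{\TSV}{\mathbf{2SVect}}

\title{Extension Theory and Mapping Class Group\\
Representations in $(3+1)$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
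\maketitle

\begin{abstract}
We construct a non-trivial group graded extension of $\TV$ that is not detected by any
4-manifold fibering over the circle. As an application, we show that topological orders in
$(3+1)$ dimensions are not determined by their representations of the mapping class groups of
3-manifolds, even in the presence of point and loop excitations. This disproves, in three
spatial dimensions, a proposal made by Wen in 1990.
\end{abstract}

\section{Introduction}

We work over the complex numbers. A topological order in $(d+1)$ dimensions assigns to every
closed oriented $d$-manifold $M$ a space of ground states, on which the mapping class group of
$M$ acts, at least projectively. Wen proposed that these representations, taken over all $M$,
characterize the topological order \cite{Wen}; see \cite{KW} and \cite[Section~I]{WW} for later
formulations in arbitrary dimension. We are concerned with the case $d=3$. According to
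\cite{LKW,JF}, the topological orders in $(3+1)$ dimensions whose point excitations are all
bosons correspond to bosonic strongly fusion 2-categories, and their field theories are those of
Dijkgraaf and Witten \cite{DW}. Now, strongly fusion 2-categories are group graded extensions
\cite{JFY}, and the extension theory of D\'ecoppet \cite{D} identifies graded extensions with
maps from $\B G$ to the delooping of a Brauer--Picard space. Mapping class groups see the
restrictions of such a map to families of 3-manifolds over the circle. This leads to a question
in homotopy theory: can the classifying map of an extension be essential when all of these
restrictions are trivial? We show that it can.

\subsection{Mapping class groups and braiding statistics}

For $d=2$, Mignard and Schauenburg showed that the torus alone does not suffice \cite{MS}. Their
smallest examples are separated by the Whitehead link \cite{BDGRTW}, and by the mapping class
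group in genus two \cite{WW}. Recently, Luo and Tian found modular categories that agree on all
links with at most two components, using a 3-cocycle that vanishes on subgroups of small rank
\cite{LT}. For $d=3$, the invariants that have been studied the most are the representation of
$\mathrm{SL}_3(\Z)$ attached to the 3-torus \cite{JMR,MW}, and the braiding of loop excitations.
The latter distinguishes the Dijkgraaf--Witten theories with abelian gauge group \cite{WL}.
Cocycles that are invisible on tori are known, notably through the Bogomolov multiplier
\cite{Sal,Bog}, and they have been used to construct symmetries of topological orders \cite{KB}.
We are not aware of any earlier pair of distinct theories that agree on the mapping class groups
of all 3-manifolds.

\subsection{Results}

Let $\Sigma$ denote the closed oriented surface of genus two. Our first result concerns the
classifying maps of graded extensions of $\TV$, that is, classes in $H^4(\B G;\C^{\times})$.

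\begin{Theorem*}[Theorem~\ref{thm:construction} and Corollary~\ref{cor:fibered}]
For every prime $p\geq 7$, there are a finite $p$-group $G$ and a class $\omega$ in
$H^4(\B G;\C^{\times})$ such that $\omega$ is non-trivial on some $G$-bundle over
$\Sigma\times\Sigma$, but trivial on every $G$-bundle over every closed oriented $4$-manifold
that fibers over the circle.
\end{Theorem*}

Let $Z_{\omega}$ and $Z_1$ be the twisted and the untwisted Dijkgraaf--Witten theories with gauge
group $G$. Excitations are modelled by boundary components: spheres for points, and tori for
loops, which may be knotted and linked.

\begin{Theorem*}[Theorem~\ref{thm:main}]
The fusion $2$-categories $\TV^{\omega}(G)$ and $\TV(G)$ are not Morita equivalent, and
$Z_{\omega}(\Sigma\times\Sigma)\neq Z_1(\Sigma\times\Sigma)$. Nevertheless, $Z_{\omega}$ and
$Z_1$ give isomorphic representations of the mapping class group of every closed oriented
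$3$-manifold. The same holds in the presence of any labelled configuration of point and loop
excitations.
\end{Theorem*}

We also obtain arbitrarily large families with this property, and fermionic examples.

The proof imitates, for a finite group, Gromov's vanishing theorem for bounded cohomology
\cite{Gro}. Bucher and Neofytidis deduced from geometrization that mapping tori of 3-manifolds
have zero simplicial volume \cite{BN}, and related vanishing results appear in \cite{Kas,BBCM}.
These results do not apply directly, because our class is torsion: it dies on a finite cover,
and every subgroup of $G$ is amenable. Our substitute for a bounded class is an invariant cocycle
on a finite $G$-set on which every subgroup of order at most $p^4$ has a fixed point. In
Section~\ref{sec:extension}, we construct such a cocycle from a class of Saltman--Bogomolov type
and the Lie algebra of a surface group. In Section~\ref{sec:tori}, we prove that every such
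cocycle vanishes on mapping tori.

\section{Preliminaries}

\subsection{Strongly fusion 2-categories}

A fusion 2-category \cite{DR} is \textit{bosonic strongly fusion} if the endomorphisms of its
unit form $\mathbf{Vect}$. It is then a faithfully graded extension of $\TV$ by its group of
connected components \cite{JFY}. Replacing $\mathbf{Vect}$ by $\mathbf{SVect}$ gives the
\textit{fermionic} ones, which are extensions of $\TSV$. We will use the following result
\cite[Theorem~3.11]{D}.

\begin{Theorem}\label{thm:ext}
Let $\mathfrak{C}$ be a fusion $2$-category and $G$ a finite group. Equivalence classes of
faithfully $G$-graded extensions of $\mathfrak{C}$ correspond to homotopy classes of maps
$\B G\rightarrow\B\mathscr{B}{\rm r}\mathscr{P}{\rm ic}(\mathfrak{C})$.
\end{Theorem}

For $\mathfrak{C}=\TV$, the target is $K(\C^{\times},4)$ by \cite[Example~3.8]{D}. We write
$\TV^{\omega}(G)$ for the extension given by $\omega\in H^4(\B G;\C^{\times})$. A monoidal
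equivalence preserves the grading by connected components up to an automorphism of $G$. Thus,
$\TV^{\omega}(G)$ is equivalent to $\TV(G)$ only if $\omega$ is trivial.

\subsection{Cocycles on $G$-sets}

Let $G$ be a finite group, $S$ a non-empty $G$-set, and $p$ a prime. An \textit{$n$-cocycle on
$S$} is a $G$-invariant function $c\colon S^{n+1}\rightarrow\F$ such that
$\sum_i(-1)^ic(x_0,\dots,\widehat{x_i},\dots,x_{n+1})=0$. It is \textit{normalized} if it
vanishes whenever two consecutive arguments are equal. For any $x\in S$, the function
$(g_0,\dots,g_n)\mapsto c(g_0x,\dots,g_nx)$ is a homogeneous group cocycle. Its class
$[c]\in H^n(\B G;\F)$ does not depend on $x$.

Let $P\rightarrow Y$ be a principal $G$-bundle. A \textit{labelling} of $P$ is a $G$-equivariant
function $s\colon P\rightarrow S$, not assumed to be continuous. It defines a singular cocycle
$s^*c$ on $Y$: we lift a simplex to $P$, and evaluate $c$ on the labels of its vertices. Given
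$Y_0\subseteq Y$, we call $s$ \textit{admissible} if it is locally constant over $Y_0$. Over a
connected manifold, a locally constant labelling exists exactly when the holonomy group has a
fixed point in $S$.

\begin{Lemma}\label{lem:relative}
Let $c$ be a normalized $4$-cocycle on $S$, and let $s$, $s'$, $s''$ be admissible labellings.
Then $s^*c$ is a cocycle of the pair $(Y,Y_0)$. There is a natural relative $3$-cochain
$h(s,s')$ with $\delta h(s,s')=s'^*c-s^*c$, and $h(s,s')+h(s',s'')-h(s,s'')$ is a relative
coboundary. In particular, the class $c(P)\in H^4(Y,Y_0;\F)$ of $s^*c$ does not depend on $s$.
Its image in $H^4(Y;\F)$ is the pullback of $[c]$ along the classifying map of $P$.
\end{Lemma}

\begin{proof}
Let $s_0,\dots,s_n$ be admissible labellings with $n\leq 2$, and put $m=4-n$. Take a singular
$m$-simplex in $Y$, and a lift of it with vertices $v_0,\dots,v_m$. We label the vertex $(i,j)$
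of $\Delta^m\times\Delta^n$ by $s_j(v_i)$, and evaluate $c$ on the shuffle triangulation. This
defines an $m$-cochain on $Y$. For $n=0$ it is $s_0^*c$, and for $n=1$ it is, up to an overall
sign, the cochain $h(s_0,s_1)$. The two identities are the cocycle condition for $c$, applied to
$\Delta^4\times\Delta^1$ and $\Delta^3\times\Delta^2$. If the simplex lies in $Y_0$, the label of
$(i,j)$ only depends on $j$. Along the five vertices of a shuffle simplex, $j$ is non-decreasing
and takes at most three values, so two consecutive labels agree. Hence, all of these cochains
vanish on $Y_0$. For the last claim, take $Y_0=\emptyset$ and $s(v)=g(v)x$, with
$g\colon P\rightarrow G$ equivariant and $x\in S$ fixed.
\end{proof}

\begin{Definition}
Let $p\geq 5$ be a prime. A \textit{thin triple} $(G,S,c)$ consists of a finite group $G$ of
exponent $p$, a $G$-set $S$ on which every subgroup of order at most $p^4$ has a fixed point, and
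a normalized 4-cocycle $c$ on $S$. We put $\zeta:=e^{2\pi i/p}$, and call
$\omega:=\zeta^{[c]}\in H^4(\B G;\C^{\times})$ the class of the triple.
\end{Definition}

If a group has a subnormal series with $n$ cyclic quotients, then its image in a group of
exponent $p$ has order at most $p^n$. So, for a thin triple, every $G$-bundle over a sphere, a
torus, or a sphere or torus bundle over the circle has a locally constant labelling. For a
manifold $Y$, we will always take $Y_0=\partial Y$ unless otherwise specified.

\subsection{Dijkgraaf--Witten theories}\label{sub:DW}

The partition function of a closed connected oriented 4-manifold $N$ is
\begin{equation}\label{eq:DW}
Z_{\omega}(N)=\frac{1}{|G|}\sum_{\rho\colon\pi_1(N)\rightarrow G}\langle\rho^*\omega,[N]\rangle.
\end{equation}
We recall the construction of the state spaces, following \cite{FQ}, when $\omega$ is the class
of a thin triple. From now on, a \textit{$3$-manifold} is smooth, compact and oriented, and its
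boundary is a possibly empty union of spheres and tori. An \textit{isomorphism} of 3-manifolds
with $G$-bundles is an orientation preserving diffeomorphism covered by an isomorphism of
bundles.

Let $X$ be a 3-manifold with a $G$-bundle $P$. Let $L(X,P)$ be generated by unit vectors
$e(z,s)$, where $z$ is a fundamental cycle of $(X,\partial X)$ and $s$ is an admissible
labelling, subject to
\[
e(z+\partial y,s)=\zeta^{-\langle s^*c,y\rangle}e(z,s),\qquad
e(z,s')=\zeta^{-\langle h(s,s'),z\rangle}e(z,s),
\]
for relative 4-chains $y$. These relations are consistent, by Lemma~\ref{lem:relative} and
because $H_4(X,\partial X)=0$. So $L(X,P)$ is a Hermitian line. It is functorial for
isomorphisms, and takes disjoint unions to tensor products.

Let $W$ be a bordism from $X_0$ to $X_1$ that carries a $G$-bundle, and whose vertical boundary
is a product $\partial X_0\times[0,1]$. Choose a labelling $s$ that is locally constant over the
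vertical boundary, and a fundamental chain $w$ with $\partial w=z_1-z_0$ modulo the vertical
boundary. By Lemma~\ref{lem:relative}, the unitary map
\[
e(z_0,s)\mapsto\zeta^{\langle s^*c,w\rangle}e(z_1,s)
\]
does not depend on these choices. It is compatible with gluing, and a mapping cylinder acts as
the corresponding isomorphism. In particular, an automorphism of $(X,P)$ acts on $L(X,P)$ by
\begin{equation}\label{eq:holonomy}
\zeta^{\pm\langle c(P_N),[N,\partial N]\rangle},
\end{equation}
where $(N,P_N)$ is its mapping torus, and the sign is fixed by orientation conventions. To see
this, cut an admissible labelling of $P_N$ along a fiber.

Finally, let $\mathcal{D}$ be a group of orientation preserving diffeomorphisms of $X$. A
\textit{label} is a $\mathcal{D}$-equivariant functor $E$ from the groupoid of $G$-bundles on
$\partial X$ to finite dimensional vector spaces. The \textit{state space} $V_{\omega}(X;E)$
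consists of the families
\[
\psi_P\in L(X,P)\otimes E(P|_{\partial X})
\]
that are invariant under the isomorphisms covering $\mathrm{Id}_X$. It is a representation of
$\mathcal{D}$. The untwisted space $V_1(X;E)$ is obtained by replacing every $L(X,P)$ by $\C$.
When $X$ is closed and $E=\C$, these are the usual representations of the mapping class group.

\begin{Remark}
An irreducible functor $E$ on a sphere is an irreducible representation of $G$. On a torus, it is
a pair of commuting elements, up to conjugation, with an irreducible representation of their
common centralizer. These are the charges and fluxes of point and loop excitations. For a general
4-cocycle, the representations attached to a torus are projective. Here the cocycle $s^*c$
vanishes along the boundary, and this trivializes their multipliers. The two theories therefore
have the same labels.
\end{Remark}

\section{A graded extension of $\TV$}\label{sec:extension}

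We fix a prime $p\geq 7$. Let $A$ be the $\F$-vector space with basis $a_1$, $b_1$, $a_2$, $b_2$,
and put
\[
r:=a_1\wedge b_1+a_2\wedge b_2\in\Lambda^2A.
\]
Let $\g=\bigoplus_{k\geq 1}\g_k$ be the graded Lie algebra generated by $\g_1=A$, with the single
relation $[a_1,b_1]+[a_2,b_2]=0$. In particular, $\g_2=\Lambda^2A/\F r$.

\subsection{The group}

We use the Lazard correspondence \cite[Chapters~9 and 10]{Khu}. A Lie algebra over $\F$ that is
nilpotent of class less than $p$ is a group of exponent $p$ under the Baker--Campbell--Hausdorff
product, and its subgroups are exactly its Lie subalgebras. In this way, we obtain groups
\[
G_0:=\g/\g_{\geq 6},\qquad Q:=\g/\g_{\geq 3}=A\oplus\g_2,\qquad
\widetilde{Q}:=A\oplus\Lambda^2A.
\]
Here $\widetilde{Q}$ is the free nilpotent Lie algebra of class two on $A$. The group $Q$ is a
quotient of $G_0$, and $\widetilde{Q}$ is a central extension of $Q$ by
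$\langle r\rangle\cong\Z/p$. In $\widetilde{Q}$, the group commutator is equal to the bracket.

\begin{Lemma}\label{lem:small}
Let $H$ be a subgroup of $G_0$ of order at most $p^4$. Then the image of $H$ in $Q$ is cyclic or
contained in $\g_2$.
\end{Lemma}

\begin{proof}
Assume the contrary. Then $H$ contains an element $g$ whose component $x$ in degree one is
non-zero, and an element $h$ whose image in $Q$ is linearly independent from that of $g$. After
subtracting a multiple of $g$ from $h$, the lowest degree term $y$ of $h$ has degree
$d\in\{1,2\}$, and is not a multiple of $x$. By Lemma~\ref{lem:centralizer} in the appendix,
$(\operatorname{ad}x)^k(y)$ is non-zero for every $k\geq 0$. For $k\leq 3$, it has degree
$d+k\leq 5$, and is the lowest degree term of $(\operatorname{ad}g)^k(h)\in H$. These four
elements and $g$ are therefore linearly independent, so that $|H|\geq p^5$.
\end{proof}

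\begin{Lemma}\label{lem:surface}
There is a homomorphism $\rho_0\colon\pi_1(\Sigma)\rightarrow G_0$ such that the pullback of the
class of the extension $\widetilde{Q}\rightarrow Q$ takes the value $\pm 1\in\F$ on $[\Sigma]$.
\end{Lemma}

\begin{proof}
Let $\alpha_i,\beta_i\in G_0$ have components $a_i,b_i$ in degree one, and let $R$ be the product
of the group commutators $(\alpha_1,\beta_1)(\alpha_2,\beta_2)$. The defining relation of $\g$
shows that $R\in\g_{\geq 3}$. Assume that $R\in\g_{\geq k+1}$ with $k\geq 2$. If we add elements
$u_i,v_i\in\g_k$ to $\alpha_i,\beta_i$, then $R$ changes by $\sum_i([u_i,b_i]+[a_i,v_i])$ modulo
$\g_{\geq k+2}$. Every element of $\g_{k+1}=[\g_1,\g_k]$ has this form. By induction, we may
assume that $R$ is trivial, and this defines $\rho_0$. The value of the extension class on
$[\Sigma]$ is given, up to sign, by the same product of commutators for lifts to $\widetilde{Q}$.
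This product is $r$.
\end{proof}

\subsection{The cocycle}

The extension $\widetilde{Q}\rightarrow Q$ has the feature used in \cite{Sal,Bog}: no non-trivial
power of $r$ is a commutator. We use it to represent the extension class by a cocycle on a
$Q$-set with many fixed points.

\begin{Construction}
As $r\wedge r\neq 0$, the element $r$ does not lie in $\ell\wedge A$ for any line
$\ell\subset A$. We choose a hyperplane $C_{\ell}\subset\Lambda^2A$ that contains $\ell\wedge A$
but not $r$. We also choose a hyperplane $C_0$ that does not contain $r$, and put
\[
T:=C_0\cup\bigcup_{\ell}\{a+u\mid a\in\ell\smallsetminus\{0\},\ u\in C_{\ell}\}
\subset\widetilde{Q}.
\]
The set $T$ maps bijectively onto $Q$, and is closed under scalar multiples. It is also closed
under conjugation, because the conjugates of $a+u$ are the elements of $a+u+a\wedge A$. Let
$\mathcal{F}$ consist of $\g_2$ and of the cyclic subgroups of $Q$, including the trivial one.
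Every $H\in\mathcal{F}$ lifts to a subgroup $\widetilde{H}$ of $\widetilde{Q}$ that is contained
in $T$. We define
\[
S_0:=\coprod_{H\in\mathcal{F}}Q/H,\qquad
\widetilde{S}_0:=\coprod_{H\in\mathcal{F}}\widetilde{Q}/\widetilde{H}.
\]
The stabilizer of every point of $\widetilde{S}_0$ is contained in $T$. The group
$\langle r\rangle$ acts freely on $\widetilde{S}_0$, with quotient $S_0$.
\end{Construction}

\begin{Proposition}\label{prop:b}
There is a normalized $2$-cocycle $b$ on the $Q$-set $S_0$ such that $-[b]$ is the class of the
extension $\widetilde{Q}\rightarrow Q$.
\end{Proposition}

\begin{proof}
Let $\widetilde{Q}\times\F$ act on $\widetilde{S}_0\times\widetilde{S}_0$ by
$(g,j)\cdot(x,y)=(gx,gr^jy)$. If $(g,j)$ fixes a point, then $g$ and $gr^j$ both lie in $T$, so
that $j=0$. Choose a base point $(x_0,y_0)$ in every orbit, on the diagonal whenever this is
possible. Then $\tau((g,j)\cdot(x_0,y_0)):=j$ is a well-defined function. It is
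$\widetilde{Q}$-invariant, vanishes on the diagonal, and satisfies
\[
\tau(r^ix,r^jy)=\tau(x,y)+j-i.
\]
Consequently, $\tau(y,z)-\tau(x,z)+\tau(x,y)$ only depends on the images of $x$, $y$, $z$ in
$S_0$. It defines a normalized 2-cocycle $b$ on $S_0$.

To identify $[b]$, we restrict to the free orbit $Q\subset S_0$. Let
$\sigma\colon Q\rightarrow\widetilde{Q}$ be the section determined by $\tau(1,\sigma(g))=0$, and
write $\sigma(g)\sigma(h)=\sigma(gh)r^{j(g,h)}$. Using the lifts $1$, $\sigma(g)$,
$\sigma(g)\sigma(h)$, we find $b(1,g,gh)=-j(g,h)$.
\end{proof}

We let $G_0$ act on $S_0$ through $Q$, and we put $G:=G_0\times G_0$, $S:=S_0\times S_0$, and
\[
c\big((x_0,y_0),\dots,(x_4,y_4)\big):=b(x_0,x_1,x_2)\,b(y_2,y_3,y_4).
\]

\begin{Theorem}\label{thm:construction}
The triple $(G,S,c)$ is thin. Its class $\omega$ takes the value $\zeta$ on the $G$-bundle over
$\Sigma\times\Sigma$ with holonomy $\rho_0\times\rho_0$.
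\end{Theorem}

\begin{proof}
The function $c$ is the cup product of two normalized cocycles. So it is a normalized cocycle,
and $[c]$ is the cross product of the pullback of $[b]$ to $G_0$ with itself. If $H\subset G$ has
order at most $p^4$, then so do its two projections to $G_0$. By Lemma~\ref{lem:small}, each of
them fixes a point of $S_0$, and so $H$ fixes a point of $S$. Lastly, Lemma~\ref{lem:surface} and
Proposition~\ref{prop:b} show that $[c]$ takes the value $(\pm 1)^2=1$ on the given bundle.
\end{proof}

\section{Mapping tori}\label{sec:tori}

Throughout this section, $(G,S,c)$ is an arbitrary thin triple.

\subsection{A vanishing criterion}

\begin{Lemma}\label{lem:vanishing}
Let $N$ be a compact oriented smooth $4$-manifold with a $G$-bundle $P$. Let
$q\colon N\rightarrow K$ be a continuous map to a compact metrizable space of covering dimension
at most $3$. Assume that $q$ maps every component of $\partial N$ to a point, and that every
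fiber of $q$ has an open neighbourhood over which $P$ has a locally constant labelling. Then
$\langle c(P),[N,\partial N]\rangle=0$.
\end{Lemma}

\begin{proof}
As $q$ is closed, every neighbourhood of a fiber $q^{-1}(y)$ contains the preimage of a
neighbourhood of $y$. We can therefore find an open cover $O_1,\dots,O_m$ of $K$ such that no
point lies in more than four of the $O_j$, and such that $P$ has a locally constant labelling
$s_j$ over $U_j:=q^{-1}(O_j)$. By deleting points from the $O_j$, we may assume that each of the
finitely many points of $q(\partial N)$ lies in exactly one of them.

Choose a triangulation of $N$ so fine that the closed star of every vertex $v$ is contained in
some $U_{j(v)}$. Order the vertices so that $j(v)$ is non-decreasing. Define a labelling $s$ as
follows. Over a vertex $v$, it is $s_{j(v)}$. Over a component of $\partial N$, it is $s_j$ for
the unique $U_j$ meeting that component. Elsewhere, it is arbitrary. These prescriptions are
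compatible, and $s$ is admissible.

A 4-simplex is contained in $U_{j(v)}$ for each of its five vertices $v$. Hence, two consecutive
vertices have the same index $j$. A lift of the simplex is a connected subset of $P|_{U_j}$, so
the corresponding two labels are equal. As $c$ is normalized, $s^*c$ vanishes on every ordered
4-simplex of the triangulation, and therefore on the fundamental cycle.
\end{proof}

\subsection{Irreducible 3-manifolds}

Let $X$ be a connected irreducible 3-manifold. We will use the following consequences of the
geometrization theorem, for which we refer to \cite[Chapter~1]{AFW}.

\begin{enumerate}
\item[(a)] If $\pi_1(X)$ is virtually solvable, then $X$ is a ball, a solid torus,
$T^2\times[0,1]$, the twisted interval bundle over the Klein bottle, or a closed spherical, flat,
Nil, or Sol manifold.
\item[(b)] Otherwise, every piece of the JSJ decomposition of $X$ is hyperbolic of finite volume,
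Seifert fibered over a hyperbolic 2-orbifold, or a twisted interval bundle over the Klein bottle.
No two pieces of the last kind are adjacent, and $X$ is not of that kind. The decomposition is
unique up to isotopy.
\item[(c)] A diffeomorphism between hyperbolic 3-manifolds of finite volume is homotopic to an
isometry, by Mostow--Prasad rigidity, and their isometry groups are finite. A diffeomorphism
between Seifert manifolds over hyperbolic 2-orbifolds is homotopic to a fiber preserving one
\cite[Theorem~3.9]{Sco}. In both cases, if the boundary is non-empty, then ``homotopic'' can be
replaced by ``isotopic'' \cite{Wal}.
\end{enumerate}

\begin{Proposition}\label{prop:irreducible}
Let $X$ be a connected irreducible $3$-manifold with a $G$-bundle $P$. Then every automorphism of
$(X,P)$ acts trivially on $L(X,P)$.
\end{Proposition}

\begin{proof}
Let $f$ be an orientation preserving diffeomorphism of $X$, and $N$ its mapping torus. By
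\eqref{eq:holonomy}, it is enough to show that $\langle c(P_N),[N,\partial N]\rangle=0$ for every
$G$-bundle $P_N$ on $N$. For this statement, we may change $f$ by an isotopy. If $X$ is closed,
we may even change it by a homotopy, as this preserves the oriented homotopy type of $N$.

Assume first that we are in case (a). We claim that the image of $\pi_1(X)$ in $G$ has order at
most $p^3$. If $\pi_1(X)$ is finite, this image is a quotient of a Sylow $p$-subgroup, which is
cyclic because $p$ is odd and $\pi_1(X)$ acts freely on $S^3$. If it is infinite, then $\pi_1(X)$
has a normal subgroup that is poly-$\Z$ of length at most three, and whose index is only
divisible by the primes $2$ and $3$. Indeed, in the flat case we take the translation lattice. In
the Nil case, we take the preimage of the translation lattice of the base orbifold. A Sol
manifold is covered by a torus bundle with degree at most two, and the cases with boundary are
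clear. As $p\geq 5$, this subgroup has the same image in $G$ as $\pi_1(X)$, and the claim
follows. The holonomy group of $P_N$ thus has order at most $p^4$. So $P_N$ has a locally
constant labelling, and $c(P_N)=0$.

Assume now that we are in case (b). Let $Y\subset X$ be the union of closed collars of
$\partial X$ and of the JSJ tori, together with the pieces that are twisted interval bundles.
Every component of $Y$ is an interval bundle over the torus or the Klein bottle. The closure of
$X\smallsetminus Y$ is non-empty. It is a disjoint union $W_h\sqcup W_s$, where $W_h$ is
hyperbolic with truncated cusps, and $W_s$ is Seifert fibered over a compact surface $B$. We
truncate all the cusps along tori of the same small area. By (b), we may assume that $f$
preserves $Y$, $W_h$, and $W_s$. By (c), we may further assume that $f|_{W_h}$ is an isometry,
hence of finite order, and that $f|_{W_s}$ preserves the fibers. Here the isotopies on
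$W_h\sqcup W_s$ are extended to $X$ using collars in $Y$. When $Y$ is empty, $X$ is closed and we
only need a homotopy.

Let $N_Y$, $N_h$, $N_s$ be the corresponding parts of $N$, and let $N_B$ be the mapping torus of
the homeomorphism of $B$ induced by $f$. We have maps
\[
N_h\rightarrow W_h/\langle f\rangle,\quad [x,t]\mapsto[x],\qquad\text{and}\qquad
N_s\rightarrow N_B,
\]
whose targets are compact polyhedra of dimension three. Their fibers are circles, namely the
orbits of the suspension flow and the Seifert fibers, respectively. Distinct boundary components
of $N_h\sqcup N_s$ have disjoint images. For every component of $N_Y$, we collapse to a point the
images of all the boundary components of $N_h\sqcup N_s$ that it meets. This gives a compact
polyhedron $K$ of dimension three, and a map $q\colon N\rightarrow K$ that is constant on every
component of $N_Y$.

A fiber of $q$ is either a smoothly embedded circle or a component of $N_Y$. In the second case,
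its fundamental group is an extension of $\Z$ by the fundamental group of the torus or of the
Klein bottle. In both cases, the fiber has an open neighbourhood whose fundamental group is
poly-$\Z$ of length at most three, and $P_N$ has a locally constant labelling over that
neighbourhood. As $\partial N\subset N_Y$, Lemma~\ref{lem:vanishing} applies.
\end{proof}

\subsection{The general case}

A diffeomorphism of a reducible 3-manifold need not preserve any system of reducing spheres, even
up to isotopy. We get around this by trivializing the lines $L(X,P)$ directly.

\begin{Theorem}\label{thm:trivialization}
There are unit vectors $v(X,P)\in L(X,P)$, for all $3$-manifolds $X$ and all $G$-bundles $P$ on
$X$, that are preserved by all isomorphisms and are multiplicative under disjoint unions.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:irreducible}, we can choose such vectors for the connected irreducible
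3-manifolds: we pick one vector in each isomorphism class of pairs, and transport it. For $S^3$,
we choose the vector that the 4-ball, seen as a bordism to the empty manifold, sends to $1$. We
extend this choice to disjoint unions by taking tensor products.

Let $X$ be arbitrary. Given a finite system $\mathcal{S}$ of disjoint spheres in the interior of
$X$, let $X_{\mathcal{S}}$ be the result of cutting along $\mathcal{S}$ and capping off the new
boundary spheres with balls. We call $\mathcal{S}$ \textit{complete} if every component of
$X_{\mathcal{S}}$ is irreducible. Complete systems exist by the prime decomposition theorem.
Attaching 3-handles along $\mathcal{S}$ gives a bordism from $X$ to $X_{\mathcal{S}}$. The bundle
$P$ extends uniquely over it, because the attaching regions are simply connected. For
$\mathcal{S}$ complete, let $v_{\mathcal{S}}\in L(X,P)$ be the vector that this bordism sends to
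the vector already chosen for $X_{\mathcal{S}}$. We claim that $v_{\mathcal{S}}$ does not depend
on $\mathcal{S}$.

First, let $\mathcal{S}'$ be obtained by adding one sphere to a complete system $\mathcal{S}$.
This sphere bounds a ball in some component $X'$ of $X_{\mathcal{S}}$. So $\mathcal{S}'$ is
complete, and the additional 3-handle is a bordism from $X'$ to $X''\sqcup S^3$. Filling in $S^3$
with a 4-ball cancels the handle, and leaves the mapping cylinder of an isomorphism from $X'$ to
$X''$. The additional handle therefore sends $v(X')$ to $v(X'')\otimes v(S^3)$, where we omit the
bundles from the notation. This shows that $v_{\mathcal{S}'}=v_{\mathcal{S}}$.

Second, any two complete systems $\mathcal{S}$ and $\mathcal{T}$ are joined by a chain of
complete systems in which each step adds or deletes a sphere. This is the argument proving the
uniqueness of prime decompositions \cite[proof of Theorem~1.5]{Hat}, which we recall. By passing
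through a third system, we may assume that $\mathcal{S}$ and $\mathcal{T}$ are transverse. Choose
a circle of intersection that is innermost on $\mathcal{T}$. Surgery along the disc that it
bounds turns a sphere of $\mathcal{S}$ into two spheres, which we add to $\mathcal{S}$. The three
spheres bound a three-holed 3-sphere, so the system remains complete when we delete the old one.
This reduces the number of circles of intersection. Once the two systems are disjoint, we join
them through their union. The claim follows.

We can thus put $v(X,P):=v_{\mathcal{S}}$. An isomorphism takes complete systems to complete
systems, so it preserves these vectors. They are multiplicative by construction.
\end{proof}

\begin{Corollary}\label{cor:fibered}
The class $\omega$ of a thin triple is trivial on every $G$-bundle over every closed oriented
smooth $4$-manifold that fibers over the circle.
\end{Corollary}

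\begin{proof}
Such a bundle is the mapping torus of an automorphism of a pair $(X,P)$ with $X$ closed. This
automorphism fixes $v(X,P)$, so the scalar \eqref{eq:holonomy} is equal to $1$.
\end{proof}

\section{Mapping class group representations}

From now on, $(G,S,c)$ is the thin triple of Theorem~\ref{thm:construction}, and $\omega$ is its
class.

\subsection{Comparison of the two theories}

\begin{Theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item[$(1)$] For every $3$-manifold $X$, every group $\mathcal{D}$ of orientation preserving
diffeomorphisms of $X$, and every label $E$, the representations $V_{\omega}(X;E)$ and
$V_1(X;E)$ of $\mathcal{D}$ are isomorphic. In particular, $Z_{\omega}$ and $Z_1$ give isomorphic
representations of the mapping class group of every closed oriented $3$-manifold.
\item[$(2)$] We have $0<Z_{\omega}(\Sigma\times\Sigma)<Z_1(\Sigma\times\Sigma)$.
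\item[$(3)$] The fusion $2$-categories $\TV^{\omega}(G)$ and $\TV(G)$ are not Morita equivalent.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:trivialization}, the assignment $\psi_P\mapsto v(X,P)\otimes\psi_P$ is an
isomorphism from $V_1(X;E)$ to $V_{\omega}(X;E)$ that commutes with $\mathcal{D}$. This proves
(1).

For (2), observe that the terms of \eqref{eq:DW} are roots of unity. By
Theorem~\ref{thm:construction}, one of them is equal to $\zeta$. So it is enough to show that
$Z_{\omega}(\Sigma\times\Sigma)$ is a positive real number. A homomorphism from
$\pi_1(\Sigma\times\Sigma)$ to $G$ consists of a homomorphism
$\rho_1\colon\pi_1(\Sigma)\rightarrow G$ and a homomorphism $\rho_2$ from $\pi_1(\Sigma)$ to the
centralizer $C$ of the image of $\rho_1$. Fix $\rho_1$. Pulling $\omega$ back to
$\Sigma\times\B C$ and integrating over $\Sigma$ gives a class $\theta\in H^2(\B C;\C^{\times})$,
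and the term indexed by $(\rho_1,\rho_2)$ is $\langle\rho_2^*\theta,[\Sigma]\rangle$. By the
projective Frobenius--Mednykh formula \cite{Tur}, we have
\[
\sum_{\rho_2}\langle\rho_2^*\theta,[\Sigma]\rangle
=|C|\sum_V\left(\frac{|C|}{\dim V}\right)^2>0,
\]
where $V$ runs over the irreducible $\theta$-projective representations of $C$.

For (3), assume that the two are Morita equivalent. By \cite[Section~5.4]{D8}, $\TV^{\omega}(G)$
is then equivalent to the 2-category of bimodules over a separable algebra $\mathcal{A}$ in
$\TV(G)$, that is, over a $G$-graded multifusion 1-category. The unit of $\TV^{\omega}(G)$ is
simple, so $\mathcal{A}$ is indecomposable. After replacing $\mathcal{A}$ by one of its diagonal
components, we may assume that it is fusion. The endomorphisms of the unit bimodule are the
objects of the center $\mathcal{Z}(\mathcal{A})$ whose underlying object has trivial degree, and
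they must form $\mathbf{Vect}$. But this 1-category contains $\mathbf{Rep}(H)$, where $H$ is the
support of the grading, so $H$ is trivial. It is then the whole of $\mathcal{Z}(\mathcal{A})$,
which forces $\mathcal{A}\simeq\mathbf{Vect}$. We find that $\TV^{\omega}(G)\simeq\TV(G)$. By
Theorem~\ref{thm:ext}, $\omega$ is trivial, in contradiction with
Theorem~\ref{thm:construction}.
\end{proof}

\begin{Remark}
The two theories do not differ by a factor $\lambda^{\chi}\mu^{\sigma}$ depending on the Euler
characteristic and the signature. Namely, they agree on $S^4$, which forces $\lambda^2=1$, and
$\Sigma\times\Sigma$ has $\chi=4$ and $\sigma=0$.
\end{Remark}

\begin{Remark}
The restriction to spherical and toral boundary is needed for the two theories to have the same
labels. For $\rho_1=(\rho_0,1)$, the class $\theta$ in the proof above is non-trivial. On a
boundary component of genus two, some labels of $Z_{\omega}$ are therefore genuinely projective.
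We have not tried to minimize the order of $G$, which is $p^{428}$, and we do not treat the
primes $p\leq 5$.
\end{Remark}

\subsection{Examples}

We end with some consequences and variants of Theorem~\ref{thm:main}.

\begin{Example}
Let $g\in G$, with centralizer $C_G(g)$. The transgression
$\tau_g(\omega)\in H^3(\B C_G(g);\C^{\times})$ evaluates on a closed 3-manifold $M$ as $\omega$
does on $M\times S^1$. As third homology classes are represented by manifolds,
Corollary~\ref{cor:fibered} shows that $\tau_g(\omega)$ is trivial. Hence, in every flux sector,
the compactifications of $Z_{\omega}$ and $Z_1$ on a circle are the same $(2+1)$-dimensional
theory. Moreover, the Drinfeld center of $\TV^{\omega}(G)$ is the direct sum, over conjugacy
classes, of the 2-categories of $\tau_g(\omega)$-twisted 2-representations of $C_G(g)$
\cite{KTZ}. So the centers of $\TV^{\omega}(G)$ and $\TV(G)$ have equivalent underlying
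2-categories.
\end{Example}

\begin{Example}
Fix $n\geq 1$. For $0\leq k\leq n$, the theory $Z_{\omega}^{\otimes k}\otimes Z_1^{\otimes(n-k)}$
is a Dijkgraaf--Witten theory with gauge group $G^n$. These $n+1$ theories give isomorphic
representations of the mapping class groups of all closed 3-manifolds. By
Theorem~\ref{thm:main}\,(2), their values on $\Sigma\times\Sigma$ are pairwise distinct.
\end{Example}

\begin{Example}
For any 4-dimensional topological field theory $Z$ with $Z(\Sigma\times\Sigma)\neq 0$, the
theories $Z\otimes Z_{\omega}$ and $Z\otimes Z_1$ are distinct, and have isomorphic mapping class
group representations. As $\Sigma\times\Sigma$ is spin, we may take for $Z$ the theory that sums
over spin structures, whose point excitation is a fermion. The corresponding fermionic strongly
fusion 2-categories are $\TSV\boxtimes\TV^{\omega}(G)$ and $\TSV\boxtimes\TV(G)$. They are
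classified by the images of $\omega$ and of the trivial class in the supercohomology group
$SH^4(\B G)$ \cite[Theorem~4.5]{D}. Since $G$ has odd order, this group is
$H^4(\B G;\C^{\times})$ \cite[Example~4.9]{D}, and so they are not equivalent.
\end{Example}

\begin{Example}
The quotient of the oriented bordism group $\Omega_n(\B G)$ by the classes of manifolds fibering
over the circle is the cut-and-paste group $\overline{SK}_n(\B G)$ of \cite{KKNO}. By
Corollary~\ref{cor:fibered}, $\omega$ defines a character of $\overline{SK}_4(\B G)$. It
separates the bundle of Theorem~\ref{thm:construction} from the trivial bundle over
$\Sigma\times\Sigma$. By contrast, these groups vanish when $n$ is odd \cite{Neu}, so that no
class in $H^3(\B G;\C^{\times})$ behaves as $\omega$ does, for any finite group $G$.
\end{Example}

\appendix

\section{A computation in the Lie algebra of a surface}

We keep the notation of Section~\ref{sec:extension}. The following fact was used in the proof of
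Lemma~\ref{lem:small}.

\begin{Lemma}\label{lem:centralizer}
Let $x\in\g_1$ be non-zero, and let $y\in\g_k$ satisfy $[x,y]=0$. Then $y$ is a multiple of $x$.
In particular, $y=0$ if $k\geq 2$.
\end{Lemma}

\begin{proof}
The stabilizer of $r$ in $\mathrm{GL}(A)$ is a symplectic group. It acts on $\g$, and is
transitive on the non-zero vectors of $A$, so we may assume that $x=a_1$. By the
Poincar\'e--Birkhoff--Witt theorem, $\g$ embeds in its enveloping algebra $U$. This is the
quotient of the free algebra on $a_1$, $b_1$, $a_2$, $b_2$ by the relation
\[
a_2b_2=b_2a_2-a_1b_1+b_1a_1.
\]
The left-hand side is the leading word for a degree-lexicographic order in which $a_2$ is the
largest letter, and it does not overlap with itself. By the diamond lemma \cite{Ber}, the words
that do not contain $a_2b_2$ form a basis of $U$. Left and right multiplication by $a_1$ send
basis words injectively to basis words.

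Expand $y$ in this basis, and assume that some word occurring in $y$ is not a power of $a_1$.
Among these, choose a word $w$ that begins with the largest number of letters $a_1$. As
$a_1y=ya_1$, we have $a_1w=w'a_1$ for a word $w'$ occurring in $y$. Then $w'$ is not a power of
$a_1$, and it begins with one more letter $a_1$ than $w$, a contradiction. Thus,
$y=\lambda a_1^k$. If $k\geq 2$, the homomorphism $U\rightarrow\F[a_1]$ that kills the other three
generators vanishes on $\g_k$, so that $\lambda=0$.
\end{proof}

The same basis shows that $U$ has Hilbert series $(1-4t+t^2)^{-1}$. It follows that
$\g_1,\dots,\g_5$ have dimensions $4$, $5$, $16$, $45$, $144$, and that $|G_0|=p^{214}$.

\end{document}
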